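\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\title{EXTREME DISTANCES AND CONFINEMENT OF CAUSAL GEODESICS IN THE LINET-TIAN SPACETIME WITH ARBITRARY $\Lambda$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, without approximations, how the cosmological constant changes the minimum and maximum distances to the axis of null and timelike geodesics, planar or not, in the Linet-Tian metric. Exact results of this kind were known only for special families of null geodesics.

Let $\Lambda$ decrease through the real line with the constants of motion fixed. We prove that every non-zero minimum distance strictly increases, as does the maximum distance of every confined null geodesic. The maximum distance of a timelike geodesic strictly increases up to a single peak and then strictly decreases. The peak lies at $\Lambda<0$ if and only if $v_z^2+4\sigma^2v_\phi^2>(1-2\sigma)^2$, where $\sigma$ is the mass parameter and $(v_z,v_\phi)$ is the velocity at the farthest point of the Levi-Civita orbit. We also give the exact values of $\Lambda$ at which confinement is lost.

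The monotonicity results hold in all higher dimensions and for rotating metrics, and have counterparts in which the initial position and velocity are fixed. For static metrics with $\Lambda>0$ there are at most two allowed radial regions, and this bound is attained.
\end{abstract}

\section{Introduction}

The field of an infinite static cylinder in vacuum is given by the Levi-Civita (LC) metric \cite{LC}, which depends on a mass parameter $\sigma$ and on a conicity. Linet \cite{L} and Tian \cite{T} added a cosmological constant $\Lambda$ of either sign. The Linet-Tian (LT) metric has since been extended to higher dimensions \cite{ST,GP}, and it has rotating counterparts, found by Krasi\'nski and by Santos (see \cite{MS}).

Many geodesics of the LC spacetime, including light rays, remain within a finite distance of the axis \cite{HS}. This confinement has been discussed as a mechanism for collimating jets (see the review \cite{BSW}). Our aim is to find how the region swept by a geodesic changes with $\Lambda$.

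Brito, Da Silva, Mena and Santos \cite{B1} studied this question for $\Lambda<0$, following work on planar geodesics by Banerjee et al.\ which is described in their paper. They proved that $|\Lambda|$ increases the extreme distances to the axis of \emph{planar null} geodesics, and that $\Lambda<0$ can release light rays which are confined for $\Lambda=0$. For the extreme distances of the other geodesics they gave a formula of first order in $\Lambda$ and numerical examples, and concluded that the effect depends on the parameters. Their sequel \cite{B2} treats $\Lambda>0$, again to first order, with exact relations for null geodesics whose axial or angular momentum vanishes. Recently, Tyc and \v{Z}ofka \cite{TZ} analysed the radial, azimuthal and axial geodesics for all $\sigma$ and both signs of $\Lambda$.

Here we answer the question for all null and timelike geodesics with radial motion, all $\sigma$ and all real $\Lambda$. The monotonicity found in \cite{B1} turns out to hold for every null geodesic and for the minimum distance of every timelike one. The only quantity whose behaviour depends on the parameters is the maximum distance of a timelike geodesic. We prove that it has exactly one peak as a function of $\Lambda$, and we decide on which side of $\Lambda=0$ the peak lies. The proofs rest on a concavity property which follows from the Lorentzian signature, so they also cover the rotating and higher dimensional metrics.

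In Section 2, we write the metric and the radial equation. Section 3 specifies how geodesics with different $\Lambda$ are compared and derives three inequalities. Section 4 deals with null geodesics. Section 5, which contains the main results, deals with timelike geodesics. We end with a short conclusion. The speed of light is set to one.

\section{Geodesics in the LT spacetime}

With $k=-3\Lambda/4$, the LT metric reads
\begin{equation}
ds^2=d\rho^2+(\cosh R)^{4/3}\left(-P^{2p_0}dt^2+P^{2p_1}dz^2+c^2P^{2p_2}d\phi^2\right), \label{LT}
\end{equation}
where $c>0$,
\begin{equation}
R=\sqrt{k}\,\rho,\qquad P=\frac{\tanh R}{\sqrt k},\qquad Q=\frac{\sinh 2R}{2\sqrt k}=P\cosh^2R, \label{PQ}
\end{equation}
and, with $\Sigma=1-2\sigma+4\sigma^2$,
\begin{equation}
p_0=\frac{2\sigma}{\Sigma},\qquad p_1=-\frac{2\sigma(1-2\sigma)}{\Sigma},\qquad p_2=\frac{1-2\sigma}{\Sigma}. \label{p}
\end{equation}
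For $k>0$ this is the metric of \cite{B1}, with the same normalisation. Note that \emph{increasing $k$ means decreasing $\Lambda$}.

The functions $P$, $Q$ and $\cosh R$ are analytic in $k$. For $k=0$ we have $P=Q=\rho$, and for $k<0$ the hyperbolic functions become trigonometric. The proper distance $\rho$ ranges over $]0,\rho_\infty[$, where $\rho_\infty=\infty$ for $k\ge0$ and $\rho_\infty=\pi/(2\sqrt{-k})$ for $k<0$. Denoting $\partial/\partial\rho$ by a star, we have
\begin{equation}
P^\star=\frac PQ=1-kP^2=\frac1{\cosh^2R},\qquad (Q^\star)^2=1+4kQ^2,\qquad Q^{\star\star}=4kQ. \label{ids}
\end{equation}
Thus $P$ increases from $0$ to $1/\sqrt k$ if $k>0$, and from $0$ to $\infty$ if $k\le0$.

We shall work with a larger family, in $n+1\ge4$ dimensions. Let $\eta$ be a constant Lorentzian $n\times n$ matrix, and let $K$ be a constant real matrix with $\eta K$ symmetric and ${\rm tr}K={\rm tr}K^2=1$. We take
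\begin{equation}
ds^2=d\rho^2+h_{ab}\,dy^ady^b,\qquad h=e^{Y}\eta\,e^{2XK},\qquad k=-\frac{n\Lambda}{2(n-1)}, \label{gen}
\end{equation}
with
\begin{equation}
X=\ln P,\qquad Y=\frac4n\ln\cosh R. \label{XYA}
\end{equation}
To check the field equations, put $S=\frac12h^{-1}h^\star=[K+(Q^\star-1)I/n]/Q$, so that ${\rm tr}S=Q^\star/Q$. By (\ref{ids}), the non-zero components of the Ricci tensor are
\[
{\rm Ric}^a{}_b=-\frac{(QS^a{}_b)^\star}{Q}=-\frac{4k}n\,\delta^a_b,\qquad
{\rm Ric}_{\rho\rho}=-{\rm tr}S^\star-{\rm tr}S^2=-\frac{4k}n ,
\]
as required. When $\eta$ and $K$ are diagonal, which we call the static case, we recover (\ref{LT}) and the metrics of \cite{ST,GP}. For $n=3$, a matrix $K$ which mixes $t$ and $\phi$ gives rotating metrics of the Lewis form \cite{MS}.

The momenta $\Pi_a=h_{ab}\dot y^b$ are constant along a geodesic, the dot denoting the derivative with respect to an affine parameter. With $\epsilon=0$ for null and $\epsilon=1$ for timelike geodesics, the radial equation is
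\begin{equation}
\dot\rho^2=e^{-Y}F(X)-\epsilon,\qquad F(x)=-\Pi^{T}e^{-2xK}\eta^{-1}\Pi, \label{rad}
\end{equation}
and $2\ddot\rho$ is the $\rho$ derivative of the expression for $\dot\rho^2$. The function $F$ does not contain $\Lambda$. For (\ref{LT}), in terms of the energy $E$, the axial momentum $P_z$ and the angular momentum $L_z$,
\begin{equation}
F(x)=E^2e^{-2p_0x}-P_z^2e^{-2p_1x}-(L_z/c)^2e^{-2p_2x}. \label{FLT}
\end{equation}

\section{Geodesics along $\rho$}

\subsection{Comparison with $\Lambda=0$}

Fix a causal geodesic of the $\Lambda=0$ metric on which $\rho$ is not constant. It sweeps a connected component $]r_-,r_+[$ of the set where $F(\ln\rho)>\epsilon$, with $0\le r_-<r_+\le\infty$. There are two natural ways to continue it to $\Lambda\ne0$.

\begin{enumerate}
\item[(A)] \emph{Equal constants of motion.} We keep $\Pi$ fixed in (\ref{gen})-(\ref{rad}). This is the comparison made in \cite{B1,B2}, in which the metrics agree to leading order at the axis. In this case we put $\rho_0=0$.

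\item[(B)] \emph{Equal initial data.} We choose $\rho_0\in\,]r_-,r_+[$ and, with a subscript $0$ for values at $\rho_0$, replace (\ref{XYA}) by
\begin{equation}
X=\ln\frac{\rho_0P}{P_0},\qquad Y=\frac4n\ln\frac{\cosh R}{\cosh R_0}. \label{XYB}
\end{equation}
This amounts to a constant linear change of the $y^a$ which makes $h(\rho_0)$ independent of $k$. Keeping $\Pi$ fixed now means launching the particle from the same distance with the same local velocity. It requires $k>-\pi^2/(4\rho_0^2)$.
\end{enumerate}

By the \emph{orbit} we mean a component $]\rho_{min},\rho_{max}[$ of the set where $F(X)>\epsilon e^Y$. In case (B) it is the component containing $\rho_0$. In case (A) it is the one meeting the region $r_-<P<r_+$; we shall see that there is at most one. The orbit is \emph{confined} if $\rho_{max}<\rho_\infty$. On the orbit, $X$ stays in the component $J$ of $\{F>0\}$ which contains $]\ln r_-,\ln r_+[$.

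\subsection{Concavity of the radial function}

Let $\langle\,,\rangle$ be the scalar product defined by $\eta$, for which $K$ is self-adjoint, and let $u=e^{-xK}\eta^{-1}\Pi$. Then
\[
F=-\langle u,u\rangle,\qquad F'=2\langle u,Ku\rangle,\qquad F''=-4\langle Ku,Ku\rangle .
\]
For $x\in J$ the vector $u$ is timelike. As in the usual proof of the reversed Cauchy-Schwarz inequality, write $Ku=\mu u+\xi$ with $\xi$ orthogonal to $u$, so that $\langle\xi,\xi\rangle\ge0$. Then $F'=-2\mu F$ and $F''=4\mu^2F-4\langle\xi,\xi\rangle$. Hence $\Phi=\ln F$ satisfies
\begin{equation}
\Phi''=-\frac{4\langle\xi,\xi\rangle}{F}\le0\qquad\text{on }J. \label{conc}
\end{equation}

\subsection{Dependence on $\Lambda$}

Consider the following analytic functions of $s=R^2=k\rho^2\in\,]-\pi^2/4,\infty[$:
\begin{equation}
a=\frac{2R}{\sinh2R}=\frac\rho Q,\qquad w=\frac4n\sinh^2R,\qquad b=aw=\frac4nR\tanh R.
\end{equation}
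From $1/a=\prod_{j\ge1}[1+4s/(j\pi)^2]$ we get $a>0$ and $a'<0$. Also $w'=4/(na)>0$. In both cases (A) and (B),
\[
X=\ln\rho+\int_{\rho_0}^\rho\frac{a(kr^2)-1}{r}\,dr,\qquad Y=\int_{\rho_0}^\rho\frac{b(kr^2)}{r}\,dr .
\]
With a subscript $k$ for the derivative at fixed $\rho$, it follows that
\begin{equation}
X^\star=\frac1Q,\quad Y^\star=\frac wQ,\quad X_k=\int_{\rho_0}^\rho a'(kr^2)\,r\,dr,\quad Y_k=\int_{\rho_0}^\rho b'(kr^2)\,r\,dr. \label{der}
\end{equation}
In particular, $X_k<0$ for $\rho>\rho_0$ and $X_k>0$ for $\rho<\rho_0$.

For $\rho\neq\rho_0$ we define $M=-Y_k/X_k$. If $k\ne0$ and $s_0=k\rho_0^2$, then
\begin{equation}
M=\frac{b(s)-b(s_0)}{a(s_0)-a(s)}. \label{M}
\end{equation}
This is the mean of $m=-b'/a'$ over the interval between $s_0$ and $s$, with the positive weight $-a'$. If $k=0$, then $M=m(0)$. Putting $v=2R$, we find
\begin{align}
m&=\frac2n\,\frac{(\cosh v-1)(\sinh v+v)}{v\cosh v-\sinh v}
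=\frac2n\left[1+\frac{\sinh v\cosh v-v}{v\cosh v-\sinh v}\right]\nonumber\\
&=\frac2n\left[1+2\,\frac{\int_0^s a(t)^{-2}\,|t|^{1/2}dt}{\int_0^s a(t)^{-1}\,|t|^{1/2}dt}\right]. \label{m}
\end{align}
The last step uses that $\sinh v\cosh v-v$ and $v\cosh v-\sinh v$ vanish at $v=0$ and have derivatives $2v^2/a^2$ and $v^2/a$.

The quotient of integrals in (\ref{m}) is a mean, between $0$ and $s$, of the strictly increasing function $1/a$, with a positive weight independent of $s$. So $m$ is positive and strictly increasing, with $m(0)=6/n$. When $k$ grows, $s$ increases and $s_0$ does not decrease, so the mean of $m$ increases too. Therefore
\begin{equation}
M>0,\qquad M|_{k=0}=\frac6n,\qquad M\text{ increases strictly with }k\text{ at fixed }\rho. \label{Mmon}
\end{equation}
Finally, (\ref{M}) and $b=aw$ give, for either sign of $k$,
\begin{equation}
M+w(s)=a(s_0)\,\frac{w(s)-w(s_0)}{a(s_0)-a(s)}>0, \label{Mw}
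\end{equation}
and $M+w=6/n$ for $k=0$. We now apply (\ref{conc}), (\ref{Mmon}) and (\ref{Mw}), after settling the simpler null case.

\section{Null geodesics ($\epsilon=0$)}

\subsection{Extreme distances}

By (\ref{rad}), the orbit is the set where $r_-<e^X<r_+$. An end point $\rho_m\in\,]0,\rho_\infty[$ thus satisfies $X(k,\rho_m)=\ln r_\pm$, and $d\rho_m/dk=-QX_k$ has the sign of $\rho_m-\rho_0$.

\begin{enumerate}
\item[(A)] For every null geodesic, planar or not,
\begin{equation}
\rho_{min}=\frac{{\rm artanh}(\sqrt k\,r_-)}{\sqrt k},\qquad \rho_{max}=\frac{{\rm artanh}(\sqrt k\,r_+)}{\sqrt k}, \label{null}
\end{equation}
each formula holding when $r_\pm<\infty$ and $kr_\pm^2<1$. \emph{Both turning points move strictly outwards as $\Lambda$ decreases}, and they depend on the parameters of the geodesic only through $r_\pm$.

\item[(B)] Here $P(\rho_m)=r_\pm P_0/\rho_0$. As $\Lambda$ decreases, the outer turning point moves outwards and the inner one moves inwards.
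\end{enumerate}

The exact relations of \cite{B1,B2} are special cases of (\ref{null}). It was suggested in \cite{B1} that, for non-planar null geodesics, the effect of $\Lambda$ on the extreme distances depends on the relative sizes of $P_z$, $L_z$, $c$ and $\sigma$. Equation (\ref{null}) shows that its sign does not.

The absence of $\Lambda$ from the turning values of $P$ in case (A) recalls its absence from the equation of light rays in the Kottler metric \cite{GWW}. Here, however, the paths do change, since $dy^a/dP$ acquires a factor $(1-kP^2)^{1/n-1}$.

\subsection{Confinement}

Let $r_+<\infty$. In case (A), the orbit is confined if $kr_+^2<1$, extends to infinity if $kr_-^2<1\le kr_+^2$, and does not exist if $kr_-^2\ge1$. For $n=3$, therefore, \emph{confinement persists exactly for}
\begin{equation}
\Lambda>-\frac{4}{3r_+^2}. \label{Lc}
\end{equation}
In case (B), it is lost exactly when $k>0$ and $\tanh R_0\ge\rho_0/r_+$.

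This makes precise the instability found in \cite{B1}, where the escape condition is written as $E^2\ge V_\infty$ with a bound $V_\infty$ that depends on $\Lambda$. Each $\Lambda<0$ releases some rays, but no given confined ray is released by an arbitrarily small $|\Lambda|$.

We can also estimate how many rays are released. Consider a static isotropic source at $\rho_0$ in (\ref{LT}), with $k>0$ and $0<\sigma\le1/2$. Put $\beta=4\sigma(1-\sigma)/\Sigma$, $\delta=(1-4\sigma)/\Sigma$ and $T=\tanh R_0$. For a ray emitted with direction cosines $v_z$ and $v_\phi$, the sign of $\dot\rho^2$ is that of
\[
1-v_z^2(P/P_0)^{2\beta}-v_\phi^2(P/P_0)^{-2\delta},
\]
which is concave in $\ln P$. So an outgoing ray escapes if and only if $v_z^2T^{-2\beta}+v_\phi^2T^{2\delta}\le1$. Since $|v_z|$ is uniformly distributed in $[0,1]$, the escaping fraction of the outgoing rays is at most $T^\beta$. For $\sigma<1/4$ it is at least $T^\beta\sqrt{1-T^{2\delta}}$, and so it is asymptotic to $(3|\Lambda|\rho_0^2/4)^{\beta/2}$ as $\Lambda\to0$.

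\section{Timelike geodesics ($\epsilon=1$)}

Where $X\in J$, we write (\ref{rad}) as
\begin{equation}
\dot\rho^2=e^G-1,\qquad G(k,\rho)=\Phi(X)-Y.
\end{equation}
From (\ref{der}),
\begin{equation}
G^\star=\frac{\Phi'(X)-w}{Q},\qquad G_k=X_k\left[\Phi'(X)+M\right]. \label{G}
\end{equation}
At a zero $\rho_m$ of $G$ we have $G^\star=2\ddot\rho$. If the zero is simple, it depends smoothly on $k$, with $d\rho_m/dk=-G_k/G^\star$. In case (A), $X_k=(a-1)/(2k)$, and (\ref{Mw}) gives $-X_k(M+w)=2PQ/n$. Hence
\begin{equation}
\frac{d\rho_m}{dk}=\frac{Q-\rho_m}{2k}+\frac{PQ}{n\ddot\rho}, \label{exact}
\end{equation}
with the right hand side evaluated at $\rho_m$. The first term is positive for every $k$ and equals $\rho_m^3/3$ at $k=0$. For $n=3$ and $k=0$, (\ref{exact}) reduces to the first order formula of \cite{B1,B2}.

\subsection{Existence and confinement}
\label{sec-exist}

For $k>0$, $dY/dX=w$ increases strictly with $\rho$. By (\ref{conc}), $G$ is then a strictly concave function of $X$. So $\{G>0\}$ is an interval, and its end points in $]0,\infty[$ are simple zeros. The same holds for $k=0$, by the concavity of $\Phi$. For $k>0$ and $\rho\to\infty$, $X$ has a finite limit while $Y\to\infty$, so the orbit is confined, as found in \cite{B1} for (\ref{LT}).

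In case (B), $G(k,\rho_0)>0$ is independent of $k$, and the orbit exists for all $k$ in ${\cal I}=\,]-\pi^2/(4\rho_0^2),\infty[$.

In case (A), $e^Y=(1-kP^2)^{-2/n}$, so the condition $G>0$ can be solved for $k$:
\begin{equation}
k<{\cal K}(\ln P),\qquad {\cal K}(x)=e^{-2x}\left[1-F(x)^{-n/2}\right],\quad x\in J. \label{calK}
\end{equation}
The function ${\cal K}$ is positive exactly on $]\ln r_-,\ln r_+[$. The region $r_-<P<r_+$ is thus contained in $\{G>0\}$ for $k\le0$, and contains that interval for $k>0$. So the orbit is unique, and it exists for $k$ in ${\cal I}=\,]-\infty,k_*[$, where $k_*=\sup{\cal K}>0$. There are two possibilities.

\begin{enumerate}
\item $r_->0$. Then ${\cal K}$ tends to zero at both ends of $]\ln r_-,\ln r_+[$, so $k_*$ is finite and attained. By the strict concavity of $G$ at $k=k_*$, it is attained at a single point $x_*$, where $\Phi'(x_*)=w>0$. As $k\to k_*$, the orbit shrinks to a geodesic of constant $\rho$, with $X=x_*$.

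\item $r_-=0$. Then $\Phi$ is positive and concave on $]-\infty,\ln r_+[$, hence non-increasing, and ${\cal K}\to\infty$ as $x\to-\infty$. So $k_*=\infty$, and $\rho_{min}=0$ for all $k$.
\end{enumerate}

Still in case (A), let $r_+<\infty$ and
\begin{equation}
k_{e}=\inf\{{\cal K}(x):x\in J,\ x>\ln r_+\}\in[-\infty,0[ .
\end{equation}
By (\ref{calK}), \emph{the orbit is confined for $k_e<k<k_*$ and reaches $\rho_\infty$ for $k<k_e$}. At $k=k_e$ it is confined if and only if the infimum is attained. If $J$ is bounded above, then $k_e=-\infty$. This happens in (\ref{FLT}) for $P_z\ne0$ and $0<\sigma\le1/2$, which recovers the stability of non-planar orbits for $\Lambda>0$ shown in \cite{B2}.

\subsection{Minimum distance}

\begin{enumerate}
\item[(A)] Let $r_->0$. We know that $\rho_{min}$ is a simple zero for $0\le k<k_*$. For $k<0$ and $P\le r_-$, we have $\Phi'\ge\Phi'(\ln r_-)>0$ and $w<0$, so $G^\star>0$. Moreover, $G>0$ at $P=r_-$, and $G\to-\infty$ at the lower end of $J$. Thus $\rho_{min}$ is a simple zero, with $\ddot\rho>0$, for every $k\in{\cal I}$. Both terms in (\ref{exact}) are then positive.

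We conclude that \emph{the minimum distance of a timelike geodesic, if non-zero, strictly increases as $\Lambda$ decreases, over the whole range in which the orbit exists.} In particular, the decrease of $\rho_{min}$ with $|\Lambda|$ which was considered possible in \cite{B1} never occurs for timelike geodesics.

\item[(B)] By (\ref{Mw}) and (\ref{G}),
\begin{equation}
\rho<\rho_0\ \text{ and }\ G^\star\ge0\quad\Longrightarrow\quad G_k\ge X_k(w+M)>0. \label{imp}
\end{equation}
Suppose that $[d,\rho_0]$ lies in the orbit for $k=k_1$. If this failed for some larger $k$, there would be a first such $k$. For that value, $G\ge0$ on $[d,\rho_0]$ and $G$ vanishes at some point of $[d,\rho_0[$. At that point $G^\star\ge0$ and $G_k\le0$, contradicting (\ref{imp}). So $\rho_{min}$ is non-increasing in $k$. Applying (\ref{imp}) at $\rho_{min}$ itself shows that \emph{for equal initial data the minimum distance, while non-zero, strictly decreases as $\Lambda$ decreases.}
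\end{enumerate}

Together with Section 4.1, these statements form a single rule: lowering $\Lambda$ moves the inner turning point of every causal geodesic away from the cylinder $\rho=\rho_0$ on which the metrics are made to agree.

\subsection{Maximum distance}

At $\rho_{max}$ the two terms in (\ref{exact}) have opposite signs. Besides, for $\Lambda>0$, $\rho_{max}$ can jump when a potential barrier disappears. We therefore use an argument which does not assume that $\rho_{max}$ is continuous. It applies to both (A) and (B), and includes the orbits with $\rho_{max}=\rho_\infty$.

\subsubsection{Uniqueness of the peak}

Fix $\rho>\rho_0$. Since $X$ decreases with $k$, the values of $k$ for which $G(k,\rho)$ is defined form an interval. On it, $\Phi'(X)+M$ is strictly increasing, by (\ref{conc}) and (\ref{Mmon}). By (\ref{G}), $G_k$ vanishes at most once, and can only pass from positive to negative values. Hence, for $k_1<k_2<k_3$ in that interval,
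\begin{equation}
G(k_2,\rho)>\min\{G(k_1,\rho),G(k_3,\rho)\}. \label{qG}
\end{equation}
We now deduce that, for $k_1<k_2<k_3$ in ${\cal I}$,
\begin{equation}
\rho_{max}(k_2)>d:=\min\{\rho_{max}(k_1),\rho_{max}(k_3)\}. \label{qrho}
\end{equation}
Note that $d$ is finite, since $\rho_{max}<\infty$ for $k\ne0$.

Each point of ${\cal I}$ lies in an open interval $N$ such that the orbits with $k\in N$ share a point $\rho_1>\rho_0$. Indeed, take $\rho_1>\rho_0$ in the given orbit, with $r_-<P(\rho_1)<r_+$ in case (A); the conditions which place $\rho_1$ in the orbit are open in $k$.

Suppose first that $k_1,k_3\in N$, and let $k_1<k<k_3$. By (\ref{qG}), $G(k,\rho)>0$ for $\rho_1\le\rho<d$. Also $d<\rho_\infty(k)$, because $\rho_\infty$ is strictly increasing where it is finite. By continuity $F(X)\ge e^Y$ at $\rho=d$, so $G(k,d)$ is defined and non-negative. As this holds for all $k\in\,]k_1,k_3[$, a second use of (\ref{qG}) gives $G(k_2,d)>0$. This proves (\ref{qrho}) within $N$.

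In general, choose a partition of $[k_1,k_3]$ which contains $k_2$ and is so fine that any three consecutive points lie in one such $N$. By the local inequality, once $\rho_{max}$ fails to increase in one step, it strictly decreases in all later steps. So $\rho_{max}(k_2)\le\rho_{max}(k_1)$ implies $\rho_{max}(k_3)<\rho_{max}(k_2)$, which is (\ref{qrho}).

It follows that there is a $k_p$, possibly an end point of ${\cal I}$, such that $\rho_{max}$ is strictly increasing for $k<k_p$ and strictly decreasing for $k>k_p$.

\subsubsection{Position of the peak}

At the lower end of ${\cal I}$ we have $\rho_0<\rho_{max}\le\rho_\infty\to\rho_0$, so $\rho_{max}$ cannot be decreasing throughout. It cannot be increasing throughout either, as the three possible situations at the upper end show.

\begin{enumerate}
\item Case (B). As $k\to\infty$ at fixed $\rho>\rho_0$, we have $X\to\ln\rho_0$ and $Y\to\infty$. Hence $\rho_{max}\to\rho_0$.
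\item Case (A), $r_->0$. For $k$ near $k_*$, $\Phi'>0$ at $\rho_{max}$, by Section \ref{sec-exist}. There $G_k<0$ and $G^\star<0$, so $d\rho_{max}/dk<0$.
\item Case (A), $r_-=0$. As $k\to\infty$, we have $P<k^{-1/2}\to0$ at $\rho_{max}$. Since $F$ grows at most exponentially, $(\cosh R)^{4/n}=F(\ln P)$ gives $R=O(|\ln P|)$. Hence $\rho_{max}=PR\coth R\le P(1+R)\to0$.
\end{enumerate}

So $k_p$ is an interior point of ${\cal I}$. If $r_+=\infty$, then clearly $k_p=0$. Otherwise $r_+$ is a simple zero at $k=0$, with acceleration $\ddot\rho_+<0$, and (\ref{G}) and (\ref{Mmon}) give
\begin{equation}
\left.\frac{d\rho_{max}}{dk}\right|_{k=0}=\frac{|X_k|}{|\ddot\rho_+|}\left(r_+|\ddot\rho_+|-\frac3n\right).
\end{equation}
If this is not zero, its sign is that of $k_p$. If it is zero, then $G_k(0,r_+)=0$, so that $G(k,r_+)<0$ for small $k\ne0$. Then $\rho_{max}<r_+$ for those $k$, and $k_p=0$.

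We have thus proved our main result. \emph{In both comparisons, the maximum distance of every timelike orbit is strictly increasing in $k$ for $k<k_p$ and strictly decreasing for $k>k_p$, for a unique $k_p\in{\cal I}$. If the $\Lambda=0$ orbit is confined, then}
\begin{equation}
{\rm sign}\,k_p={\rm sign}\left(r_+|\ddot\rho_+|-\frac3n\right). \label{crit}
\end{equation}
For $\Lambda<0$ this leaves two behaviours. If $r_+|\ddot\rho_+|\le3/n$, then $\rho_{max}$ decreases with $|\Lambda|$ as long as the orbit exists. Otherwise it rises to one maximum and then decreases.

\subsection{Planar and non-planar geodesics}

We now specialise to (\ref{LT}). Let $(v_z,v_\phi)$ be the velocity of the LC geodesic at $r_+$, as measured by a static observer, and let $\Gamma^{-2}=1-v_z^2-v_\phi^2$. The three terms of (\ref{FLT}) are $\Gamma^2$, $-\Gamma^2v_z^2$ and $-\Gamma^2v_\phi^2$ there, so
\[
r_+|\ddot\rho_+|=-\tfrac12F'(\ln r_+)=\Gamma^2(p_0-p_1v_z^2-p_2v_\phi^2).
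\]
From (\ref{p}), $1-p_0=(1-2\sigma)^2/\Sigma$, $1-p_1=1/\Sigma$ and $1-p_2=4\sigma^2/\Sigma$. Hence (\ref{crit}) becomes
\begin{equation}
{\rm sign}\,k_p={\rm sign}\left[v_z^2+4\sigma^2v_\phi^2-(1-2\sigma)^2\right], \label{ellipse}
\end{equation}
for every real $\sigma$. For $\Lambda<0$ and $0<\sigma\le1/2$, we obtain the following cases.

\begin{enumerate}
\item Planar geodesics ($\dot z=0$)
\begin{enumerate}
\item If $\sigma\le1/4$, the bracket in (\ref{ellipse}) is negative, and $\rho_{max}$ always decreases with $|\Lambda|$.
\item If $\sigma>1/4$, then $\rho_{max}$ first increases if and only if $|v_\phi|>(1-2\sigma)/(2\sigma)$.
\end{enumerate}
\item Non-planar geodesics ($\dot z\ne0$)
\begin{enumerate}
\item If $\sigma<1/2$, both behaviours occur. The maximum distance always decreases for slow particles, while it first increases whenever $|v_z|>1-2\sigma$.
\item If $\sigma=1/2$, then $\rho_{max}$ always increases first.
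\end{enumerate}
\end{enumerate}

The rise can be arbitrarily large. For $\sigma=1/2$ in case (A), with $C=P_z^2+(L_z/c)^2$, the equation $G=0$ has the parametric solution
\begin{equation}
\frac{\rho_{max}}{r_+}=R\coth R\,\sqrt{\frac{1+C}{(\cosh R)^{4/3}+C}},\qquad k=\frac{R^2}{\rho_{max}^2},\qquad R>0.
\end{equation}
This ratio tends to zero as $R\to\infty$ at fixed $C$, but to $R\coth R$ as $C\to\infty$ at fixed $R$.

The last example of \cite{B1} has $E=4$, $P_z=L_z=c=1$ and $\sigma=1/5$, and its caption reports a decrease of the extreme distance at $\Lambda=-0.1$. For equal constants of motion we find an increase. The turning points solve $V=16$, where
\[
V=(\cosh R)^{4/3}P^{20/19}+P^{32/19}+P^{-10/19}.
\]
For $\Lambda=0$, $V(4)\approx15.1$ and $V(4.5)\approx17.9$, so $4<r_+<4.5$. Then $v_z^2=r_+^{32/19}/16>1/2>(1-2\sigma)^2$, and $k_p>0$. For $\Lambda=-0.1$, $V(4.5)\approx14.7$, so $\rho_{max}>4.5>r_+$.

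\subsection{Number of allowed regions for $\Lambda>0$}

For $k<0$ the function $G$ need not be concave, and several orbits may share the same constants of motion. We bound their number in the static case, with $K={\rm diag}(p_0,\dots,p_{n-1})$ and $\eta_{00}=-1$. Using the potential of \cite{B1} as a function of $x=\ln P\in\mathbb R$, we have $f\dot\rho^2=E^2-V$, where
\begin{equation}
V=f+U,\qquad f=e^{2p_0x}(1+\zeta)^{-\nu},\qquad U=\sum_{i\ge1}A_ie^{2(p_0-p_i)x},
\end{equation}
with $\zeta=|k|e^{2x}$, $\nu=2/n$ and constants $A_i\ge0$. In terms of $\tau=\zeta/(1+\zeta)\in\,]0,1[$,
\begin{equation}
f''=4q(\tau)f,\qquad q(\tau)=(p_0-\nu\tau)^2-\nu\tau(1-\tau).
\end{equation}
Since $U''\ge0$, $V''$ can be negative only where $q<0$. As $q(0)\ge0$ and $q(1)\ge0$, this set is either empty or an interval $]\tau_1,\tau_2[$ between two roots of $q$ in $[0,1]$. On that interval,
\begin{equation}
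-f''=4\nu(\nu+1)\,e^{2p_0x}\,\frac{[(1-\tau_1)\zeta-\tau_1]\,[\tau_2-(1-\tau_2)\zeta]}{(1+\zeta)^{\nu+2}}.
\end{equation}
The logarithm of each square bracket is concave in $x$, and $\ln(1+\zeta)$ is strictly convex. So $\ln(-f'')$ is strictly concave. On the other hand, $U''$ is either zero or a positive sum of exponentials, in which case $\ln U''$ is convex.

Consequently, the set where $-f''>U''$, that is $V''<0$, is an interval or is empty, and $V''$ has finitely many zeros. So $V'$ has at most three strictly monotonic pieces, of which at most one is decreasing. Then $V$ has at most three critical points and at most one local maximum.

Therefore, \emph{in any dimension, a static metric with $\Lambda>0$ admits at most four turning points and at most two allowed regions for given constants of timelike motion.}

Both bounds are attained in (\ref{LT}) for $0<\sigma<1/4$. There $0<p_0<2/3$, so $f\to0$ at both ends, and $p_1<p_0<p_2$. If $0<E^2<\max f$ and $P_z$, $L_z$ are small and non-zero, then $V-E^2$ takes the signs $+,-,+,-,+$ in turn. The three regions of confinement which are reported in \cite{B2}, depending on $E$, thus cannot all be present at one energy.

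\section{Conclusion}

We have obtained the dependence on $\Lambda$ of the radial extent of null and timelike geodesics in the LT spacetime, and in its rotating and higher dimensional versions, without expanding in $\Lambda$.

For equal constants of motion, lowering $\Lambda$ moves outwards every null turning point and the inner turning point of every timelike orbit. The timelike maximum distance has a single peak, and in the LT spacetime the ellipse (\ref{ellipse}) decides whether the peak occurs at negative or positive $\Lambda$. For equal initial data the statements about the maximum distance are unchanged, while those about the minimum distance are reversed.

The ranges of $\Lambda$ in which confinement persists are given by (\ref{Lc}) and (\ref{calK}). In particular, each confined LC geodesic with radial motion remains confined throughout an open interval of $\Lambda$ around zero, although the size of that interval is not uniform.

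We have not treated spacelike geodesics, for which the argument leading to (\ref{conc}) does not apply at the turning points. The bound on the number of allowed regions has been proved only for static metrics.

\end{document}
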